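# Orbits of automorphism groups and Demazure roots of spherical varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an arbitrary spherical $G$-variety. We prove that the connected components of the $\operatorname{Aut}(X)$-orbits are the orbits of the group generated by $G$ and the additive subgroups normalized by a Borel subgroup. The toric case proves Arzhantsev's conjecture on homogeneous toric varieties. We also extend Demazure's description of the roots that move an invariant divisor to all complete and all affine spherical varieties. The main tool is an extension lemma for logarithmic vector fields, deduced from the Kollár–Ambro–Fujino injectivity theorem. As applications, we classify the homogeneous toric varieties and the toric homogeneous spaces of algebraic groups.

## 1. Introduction

The ground field $\mathbb K$ is algebraically closed of characteristic zero. Let $G$ be a connected reductive group with Borel subgroup $B=TU$. A normal $G$-variety $X$ is *spherical* if $B$ has an open orbit in it. Toric varieties are the case $G=T$.

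A spherical variety has finitely many $G$-orbits. A basic question is which of them are joined by $\operatorname{Aut}(X)$, a group that need not be algebraic. A *$B$-root subgroup* is a $\mathbb G_a$-subgroup of $\operatorname{Aut}(X)$ normalized by $B$ [AA]. Let $\operatorname{GB}(X)$ be the group generated by $G$ and all $B$-root subgroups.

### Previous results

The orbits of the identity component $\operatorname{Aut}^0(X)$ have been described for:

- affine toric varieties, by Arzhantsev and Bazhov [AB];
- complete toric varieties, by Bazhov [Ba];
- affine horospherical varieties, by Borovik, Gaifullin and Shafarevich [BGS];
- affine toroidal and smooth complete toroidal varieties, by Chernov and Rolgin [CR].

Shafarevich [Sh] proved that the smooth locus of an affine spherical variety is one $\operatorname{Aut}(X)$-orbit, and asked for a description of the other orbits [Sh, Problem 2]. Avdeev and Zhgoon [AZ3] showed that the smooth locus of a quasi-affine spherical variety is one $\operatorname{GB}(X)$-orbit.

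For general toric varieties even the open orbit was unknown. Arzhantsev and Shakhmatov [AS] found it when the fan has convex support, and showed that their description fails otherwise. Call $X$ *homogeneous* if $\operatorname{Aut}(X)$ is transitive. Arzhantsev [Ar] conjectured that on every non-degenerate homogeneous toric variety the root subgroups generate a transitive group. Here *non-degenerate* means that there is no torus factor.

### New results

**Theorem A.** *Let $X$ be any spherical $G$-variety. Then $\operatorname{Aut}(X)$ permutes the finitely many $\operatorname{GB}(X)$-orbits, and these are exactly the connected components of the $\operatorname{Aut}(X)$-orbits. In particular, the two groups have the same open orbit.*

Thus the $\operatorname{GB}(X)$-orbits are the $\operatorname{Aut}^0(X)$-orbits.

**Corollary 1.** *Arzhantsev's conjecture is true.*

**Corollary 2.** *If $X$ is an affine spherical variety, the $\operatorname{GB}(X)$-orbit of a point $x$ is the connected component through $x$ of the set $\{y\in X:\widehat{\mathcal O}_{X,y}\cong\widehat{\mathcal O}_{X,x}\}$.*

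Our second theorem is combinatorial. Let $\Lambda$ be the lattice of weights of $B$-eigenfunctions $f_\lambda\in\mathbb K(X)$. For a $B$-stable prime divisor $F$, put $\langle v_F,\lambda\rangle=\operatorname{ord}_F f_\lambda$. Let $\Sigma\subset\Lambda$ be the set of spherical roots, and fix a Weyl-invariant scalar product $(\,,)$.

**Definition.** A weight $\mu\in\Lambda$ is a *Demazure root at* a $G$-stable prime divisor $E$ if:

- **(D1)** $\langle v_E,\mu\rangle=-1$, and $\langle v_F,\mu\rangle\ge0$ for every other $B$-stable prime divisor $F$;
- **(D2)** $(\mu,\sigma)\neq0$ for every $\sigma\in\Sigma$ with $\langle v_E,\sigma\rangle\ne0$.

Let $\operatorname{Vec}(X)$ be the $G$-module of vector fields on $X$. Let $\operatorname{Vec}(X,\partial X)$ be the submodule of fields tangent to every $G$-stable prime divisor. Write $V(\mu)$ for the simple module of highest weight $\mu$.

**Theorem B.** *For every spherical variety $X$,*
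$$\operatorname{Vec}(X)/\operatorname{Vec}(X,\partial X)\;\cong\bigoplus_{\mu\text{ a Demazure root}}V(\mu).$$
*If $X$ is complete or affine, the weights of the $B$-root subgroups moving $E$ are exactly the Demazure roots at $E$.*

For complete $X$, the left side is the Lie algebra of $\operatorname{Aut}^0(X)$ modulo that of the stabilizer of the $G$-stable divisors.

Earlier descriptions cover toric varieties [De], smooth complete toroidal varieties [BB, Br, BHK, CR], and horospherical cases [AA, AZ2]. On an affine spherical variety, some $B$-root subgroup moving $E$ was known to exist [AZ1]. Condition (D1) appears in these works. It is not sufficient in general, and (D2) is exactly what must be added.

Following [AS], call $X$ *homogeneous in codimension one* if the complement of the open $\operatorname{Aut}(X)$-orbit contains no divisor. Their toric criterion extends as follows.

**Corollary 3.** *A complete spherical variety is homogeneous in codimension one if and only if there is a Demazure root at every $G$-stable prime divisor.*

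In Section 7 we classify homogeneous toric varieties explicitly, and determine which of them are homogeneous spaces of algebraic groups (Theorem C). The latter was known for semisimple groups [AG]. Section 8 treats Kuznetsov's problem [AS, Problem 1].

We do not compute how $\operatorname{Aut}(X)$ permutes the $\operatorname{GB}(X)$-orbits. Nor do we list the $B$-root subgroups that preserve all $G$-stable divisors.

## 2. Preliminaries

Replacing $G$ by a finite cover, we assume that all line bundles on smooth $G$-varieties are linearizable. Let $\Omega\subset X$ be the open $G$-orbit. Normalize the $f_\lambda$ so that $f_\lambda f_{\lambda'}=f_{\lambda+\lambda'}$. A *color* is a $B$-stable prime divisor that is not $G$-stable.

Let $\delta$ be a rational vector field that is a $B$-eigenvector of weight $\mu$. If $\mu\in\Lambda$, then
$$\delta(f_\lambda)=\rho(\lambda)f_{\lambda+\mu}$$
for some $\rho\in\operatorname{Hom}(\Lambda,\mathbb K)$, which we call the *symbol* of $\delta$. If $\mu\notin\Lambda$, then $\delta$ kills every $f_\lambda$ and we put $\rho=0$. By normality, $\delta$ is regular on $X$ if it is regular at the generic point of every $B$-stable prime divisor.

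We use the following standard facts. A general reference is [Ti].

**(S1)** [K1] Every $G$-orbit contains a dense $B$-orbit. There are finitely many $B$-stable prime divisors, and they generate $\operatorname{Cl}(X)$. If $E$ is a $G$-stable prime divisor, then $v_E$ is primitive, is non-positive on $\Sigma$, and determines $E$ among such divisors. Up to scalars, the $B$-eigenfunctions on $E$ are the restrictions of the $f_\lambda$ with $\langle v_E,\lambda\rangle=0$.

**(S2)** [Lu] For each color $F$ there is a simple root $\alpha$ such that either $v_F$ is a positive multiple of $\alpha^\vee|_\Lambda$, or $\alpha\in\Sigma$ and $\langle v_F,\alpha\rangle=1$.

**(S3)** [BP, K4] The symbol map identifies the $G$-invariant vector fields on $\Omega$ with $\Sigma^\perp\subset\operatorname{Hom}(\Lambda,\mathbb K)$. These fields form the Lie algebra of the torus $\operatorname{Aut}_G(\Omega)^0$. This torus acts on every embedding of $\Omega$ and preserves its $G$-orbits.

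**(S4)** [K1; BB, §2] There are a smooth projective embedding $Y$ of $\Omega$, a $G$-stable open set $Y_X\subset Y$, and a proper $G$-morphism $Y_X\to X$ extending the identity of $\Omega$, such that $Y$ is *toroidal*: no color contains a $G$-orbit.

On any smooth projective toroidal $Y$, the boundary $\partial Y=Y\setminus\Omega$ is a simple normal crossing divisor whose strata are the orbit closures. The logarithmic tangent sheaf
$$S=T_Y(-\log\partial Y)$$
is generated by $\operatorname{Lie}G$.

**(S5)** *Local structure* [K2, §2; Lo, §3.5]. Suppose that $f_\mu$ is regular on $\Omega$. On $Y$ put
$$D_\mu=\sum_{F\text{ a color}}\langle v_F,\mu\rangle F\ \ge 0.$$
Let $P=P_u\rtimes L$, with $T\subset L$, be the stabilizer of the line $\mathbb Kf_\mu$. Then
$$Y\setminus D_\mu\cong P\times^LW=P_u\times W,$$
where $W$ is a spherical $L$-variety with the same eigenfunctions $f_\lambda$. Up to positive factors, the spherical roots of $W$ are the $\sigma\in\Sigma$ lying in the span of the roots of $L$. Equivalently, they are the $\sigma\in\Sigma$ with $(\mu,\sigma)=0$.

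We also need Ambro and Fujino's extension of Kollár's injectivity theorem.

**Injectivity theorem** [Fu, Theorem 6.1]. *Let $V$ be smooth and projective, $\Delta$ a reduced simple normal crossing divisor, and $M$ a semiample divisor. Suppose that $tM\sim C+C'$ with $t>0$, where $C$ and $C'$ are effective divisors containing no stratum of $\Delta$. Then the natural maps*
$$H^i(V,K_V+\Delta+M)\longrightarrow H^i(V,K_V+\Delta+M+C)$$
*are injective.*

This is stated over $\mathbb C$ and holds over $\mathbb K$ by the Lefschetz principle.

## 3. Extending logarithmic vector fields

Let $Y$ be as in (S4). The local structure theorem gives vector fields with poles of uncontrolled order along colors. The next lemma reduces these poles. Passing to the projectivization of $S$ is suggested by the vanishing theorems of Knop [K3] and Bien–Brion [BB].

**Lemma 1.** *Let $E$ be a component of $\partial Y$ and $D$ an effective combination of colors. Let $\eta$ be a $B$-invariant section of $S$ over $Y\setminus D$. Suppose that its restriction to $E\setminus D$ extends to a section $\theta\in H^0(E,S|_E)$.*

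*Then $\theta$ is the restriction of a $B$-invariant section $\xi\in H^0(Y,S(D))$, and $\xi$ has the same symbol as $\eta$.*

*Proof.* Choose $k\ge2$ with $\eta\in H^0(Y,S(kD))$. The obstruction to lifting $\theta$ to $H^0(Y,S(D))$ lies in $H^1(Y,S(D-E))$. Since $\eta$ lifts $\theta$ to $S(kD)$, this obstruction is killed by the map
$$H^1(Y,S(D-E))\longrightarrow H^1(Y,S(kD-E)).\tag{1}$$
We show that (1) is injective.

Let $n=\dim Y$, let $p\colon V=\operatorname{Proj}\operatorname{Sym}S\to Y$, and let $\zeta$ be the tautological divisor class. Since $\det S=\mathcal O(-K_Y-\partial Y)$, we have $K_V\sim-n\zeta-p^*\partial Y$. Hence
$$\zeta+p^*(D-E)\sim K_V+\Delta+M,$$
where
$$\Delta=p^*(\partial Y-E),\qquad M=(n+1)\zeta+p^*D.$$

The class $\zeta$ is base point free because $S$ is globally generated. The divisor $D$ contains no $G$-orbit, so its $G$-translates have no common point, and $|D|$ is base point free. Thus $M$ is semiample.

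The strata of $\Delta$ are preimages of orbit closures, so $C=(k-1)p^*D$ contains none of them. Neither does a general member $C'$ of $|(k-1)(n+1)\zeta|$. We have $(k-1)M\sim C+C'$, so the injectivity theorem applies. Since $Rp_*\mathcal O(\zeta)=S$, it says that (1) is injective. Therefore $\theta$ lifts.

Linearize $\mathcal O(D)$. Its canonical section $s$ is a $B$-eigenvector. We have shown that the $B$-eigenvector $\theta\otimes s$ lies in the image of the $G$-module map
$$H^0(Y,S\otimes\mathcal O(D))\longrightarrow H^0(E,S\otimes\mathcal O(D)|_E).$$
By complete reducibility, it lifts to a $B$-eigenvector of the same weight. Dividing by $s$ gives $\xi$.

Finally, the constant $\xi(f_\lambda)/f_\lambda$ is the pairing of $\xi$ with $df_\lambda/f_\lambda$. This form is a section of $S^\vee$ near the generic point of $E$, so the constant is determined by $\theta$. The same applies to $\eta$, so the symbols agree. ∎

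**Proposition 2.** *Suppose that $f_\mu$ is regular on $\Omega$, and put*
$$\mathfrak a_\mu=\{\rho\in\operatorname{Hom}(\Lambda,\mathbb K):\ \rho(\sigma)=0\text{ for all }\sigma\in\Sigma\text{ with }(\mu,\sigma)=0\}.$$

1. *Every $B$-eigenvector $\delta\in\operatorname{Vec}(\Omega)$ of weight $\mu$ has its symbol in $\mathfrak a_\mu$.*
2. *Every $\rho\in\mathfrak a_\mu$ is the symbol of a $B$-invariant section $\xi\in H^0(Y,S(D_\mu))$.*
3. *If moreover $\rho=v_E$ for a component $E$ of $\partial Y$, then $\xi$ can be chosen to vanish, as an ordinary vector field, at the generic point of $E$.*

*Proof.* Write $D=D_\mu$ and use the notation of (S5). By (S3) and (S5), $\mathfrak a_\mu$ is the space of symbols of $L$-invariant rational vector fields on $W$.

(1) Both $\delta$ and $f_\mu$ are highest weight vectors of weight $\mu$ in rational $G$-modules. Thus $P$ scales them by the same character, and $\delta/f_\mu$ is $P$-invariant. It induces an $L$-invariant derivation of $\mathbb K(Y)^{P_u}=\mathbb K(W)$ with the same symbol.

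For (2) and (3) we may assume $\rho\neq0$. Then $\Lambda\ne0$, so $\Omega$ is not a flag variety and $\partial Y\neq\emptyset$. By (S3), there is an $L$-invariant vector field $\eta_W$ on $W$ with symbol $\rho$, tangent to all $L$-stable subvarieties. The field $\eta=(0,\eta_W)$ on $P_u\times W$ is a $P$-invariant section of $S$ over $Y\setminus D$ with symbol $\rho$.

We use the following observation.

> **(∗)** If $Z\subset Y$ is a $G$-orbit closure and $\eta$ vanishes on $Z\setminus D$ as an ordinary vector field, then $\eta|_{Z\setminus D}$ extends to a section of $S|_Z$.

Indeed, let $z_j$ be local equations of the boundary components containing $Z$. The restrictions of the $z_j\,\partial/\partial z_j$ do not depend on the choice of coordinates. They form a $G$-invariant global frame of $\ker(S|_Z\to T_Z)$. The coefficients of $\eta$ in this frame are $B$-invariant rational functions on $Z$, so they are constant by (S1).

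(3) The field $\eta_W$ restricts to an $L$-invariant field on the spherical $L$-variety $E\cap W$. By (S1) and the equality $\rho=v_E$, this restriction has symbol zero. It therefore vanishes by (S3). Thus (∗) applies with $Z=E$, and Lemma 1 gives the required $\xi$.

(2) Let $Z$ be a closed $G$-orbit in $Y$. It is a flag variety. Its open $B$-orbit contains a $T$-fixed point at which all tangent weights are nonzero. A $B$-invariant vector field on that orbit vanishes at this point, and hence everywhere. So (∗) applies to $Z$.

Let $\pi\colon Y'\to Y$ be the blow-up of $Z$, and put $E=\pi^{-1}(Z)$. The variety $Y'$ is again smooth, projective and toroidal. Its logarithmic tangent sheaf is $\pi^*S$, and $\pi^*D$ is a combination of colors. The restriction of $\eta$ to $E$ is pulled back from $Z$, so it extends over $E$. Lemma 1 gives a $B$-invariant element of
$$H^0(Y',\pi^*(S(D)))=H^0(Y,S(D))$$
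with symbol $\rho$. ∎

## 4. Decomposing vector fields

**Lemma 3.** *Let $X$ be affine and spherical, and let $\delta\in\operatorname{Vec}(X)$ be a $B$-eigenvector of weight $\mu$. If its symbol is zero, or if $\mu\in\Lambda$ and $f_\mu\notin\mathbb K[X]$, then $\delta$ is locally nilpotent.*

*Proof.* The algebra $\mathbb K[X]^U$ is spanned by the regular $f_\lambda$. In the first case $\delta$ kills this algebra. In the second case $f_\mu$ has a pole along some divisor, and so does $f_{\lambda+k\mu}$ for large $k$. Since $\delta^kf_\lambda$ is regular and is a scalar multiple of $f_{\lambda+k\mu}$, it is then zero. In both cases $\delta$ is locally nilpotent on $\mathbb K[X]^U$.

Let $A_j$ be the space of functions killed by all products of $j$ elements of $\operatorname{Lie}U$. These spaces exhaust $\mathbb K[X]$, and $A_1=\mathbb K[X]^U$. Suppose that $\delta$ is locally nilpotent on $A_j$, and let $a\in A_{j+1}$. For large $k$ and all $e$ in a basis of $\operatorname{Lie}U$, we have $e\delta^ka=\delta^k(ea)=0$. Hence $\delta^ka\in A_1$, and the lemma follows by induction. ∎

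The next statement is the main step towards Theorem A.

**Proposition 4.** *Let $X$ be affine and spherical. Every $B$-eigenvector $\delta\in\operatorname{Vec}(X)$ is a sum*
$$\delta=\delta_{\rm nil}+\delta_{\rm tan},$$
*where $\delta_{\rm nil}$ is locally nilpotent and $\delta_{\rm tan}$ preserves the ideal of every closed $G$-stable subset. Each summand is zero or a $B$-eigenvector of the same weight as $\delta$.*

*Proof.* Let $\mu$ be the weight and $\rho$ the symbol of $\delta$. By Lemma 3, we may assume that $\mu\in\Lambda$ and $f_\mu\in\mathbb K[X]$. Take $Y_X\to X$ as in (S4). By Proposition 2(1) and (2), there is a $B$-invariant $\xi\in H^0(Y,S(D_\mu))$ with symbol $\rho$. Put $\delta_{\rm tan}=f_\mu\xi$.

On $Y_X$ we have $\operatorname{div}f_\mu\ge D_\mu$, so $\delta_{\rm tan}\in H^0(Y_X,S)$. In particular, it is a derivation of $\mathcal O(Y_X)=\mathbb K[X]$.

Let $C\subset X$ be closed and $G$-stable. Since $S$ is generated by $\operatorname{Lie}G$, the field $\delta_{\rm tan}$ preserves the ideal sheaf of the reduced preimage of $C$. As $Y_X\to X$ is surjective, it preserves the ideal of $C$.

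Finally, $\delta-\delta_{\rm tan}$ has symbol zero, so it is locally nilpotent by Lemma 3. ∎

When $G=T$, Proposition 4 is elementary: $\delta/f_\mu$ lies in the image of $\operatorname{Lie}T$. The toric results of this paper therefore do not need Section 3.

## 5. Proof of Theorem A

We begin with a remark on orbits. Let $\Gamma\subset\operatorname{Aut}(X)$ be generated by $G$ and some $\mathbb G_a$-subgroups. A $\Gamma$-orbit is a finite union of $G$-orbits, so it is constructible. Being an orbit, it is then open in its closure. The generating subgroups are connected, so they preserve each irreducible component of this closure. Thus $\Gamma$-orbits are irreducible and locally closed. Consequently:

> **(†)** The connected components of a union of $\Gamma$-orbits of equal dimension are those orbits.

**Step 1: an affine model.** We use a variant of the Cox construction; compare [Br, ADHL]. Let $F_1,\dots,F_m$ be the $B$-stable prime divisors, and set
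$$\mathcal R=\bigoplus_{k\in\mathbb Z^m}\mathcal O_X\Big(\sum_i k_iF_i\Big),\qquad R=H^0(X,\mathcal R),\qquad Q=\mathbb G_m^m.$$
Let $q\colon\widehat X=\operatorname{Spec}_X\mathcal R\to X$ be the projection.

Over $X^{\rm reg}$, the map $q$ is a $Q$-torsor whose ring of functions is $R$. Hence $R$ is a normal domain. Linearizing the $\mathcal O(F_i)$ on $X^{\rm reg}$ gives an action of $\widetilde G=G\times Q$ on this torsor, with an open orbit of $B\times Q$.

The algebra $R^U$ is the monoid algebra of
$$\{(k,\lambda)\in\mathbb Z^m\times\Lambda:\ k_i+\langle v_{F_i},\lambda\rangle\ge0\text{ for all }i\}.$$
It is finitely generated, and hence so is $R$ [Ti, Appendix D]. Put $\widetilde X=\operatorname{Spec}R$.

The complement of an affine open set $X_0\subset X$ is empty or of pure codimension one. Since the $F_i$ generate $\operatorname{Cl}(X)$, this complement is the support of the divisor of zeros of a homogeneous section $h\in R$. Then $\mathcal R(X_0)=R_h$. It follows that $\widehat X$ is an open subset of $\widetilde X$ and that $q$ is a good quotient by $Q$.

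In particular, $\widetilde X$ is an affine spherical $\widetilde G$-variety. The linearizations extend to the reflexive sheaves on $X$, so $\widehat X$ is $\widetilde G$-stable and $q$ is equivariant.

Let $\operatorname{Aut}'(X)$ be the kernel of the action of $\operatorname{Aut}(X)$ on $\operatorname{Cl}(X)$. For $\varphi\in\operatorname{Aut}'(X)$, write $\varphi^*F_i=F_i+\operatorname{div}g_i$. The formula $h\mapsto\varphi^*h\cdot\prod_i g_i^{k_i}$ in degree $k$ defines an automorphism of $\mathcal R$ covering $\varphi$. Thus $\varphi$ lifts to an automorphism of $\widetilde X$ that commutes with $Q$ and preserves $\widehat X$.

**Step 2: a Lie algebra that detects the orbits.** Let $\mathfrak L$ be the Lie algebra of $Q$-invariant derivations of $R$ that preserve the ideal of $\widetilde X\setminus\widehat X$. It is a rational $\widetilde G$-module containing the image of $\operatorname{Lie}\widetilde G$.

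Let $\widetilde\Gamma$ be generated by $\widetilde G$ and the groups $\exp(\mathbb K\delta)$, where $\delta$ runs over the locally nilpotent $B$-eigenvectors in $\mathfrak L$. We claim that *a closed subset of $\widetilde X$ is $\widetilde\Gamma$-stable if and only if its ideal is $\mathfrak L$-stable.*

An $\mathfrak L$-stable ideal is stable under $\widetilde G$ and under these exponentials, which proves one direction.

Conversely, let $J$ be the ideal of a closed $\widetilde\Gamma$-stable set. The elements of $\mathfrak L$ preserving $J$ form a $\widetilde G$-submodule. It therefore suffices to treat a highest weight vector $\delta\in\mathfrak L$. Decompose it by Proposition 4, applied to $\widetilde X$.

The summand $\delta_{\rm tan}$ is $Q$-invariant and preserves the ideals of all closed $\widetilde G$-stable subsets. Hence it lies in $\mathfrak L$ and preserves $J$. It follows that $\delta_{\rm nil}\in\mathfrak L$, so $\exp(\mathbb K\delta_{\rm nil})\subset\widetilde\Gamma$. Thus $\delta_{\rm nil}$ also preserves $J$, and the claim is proved.

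**Step 3: descent.** Each group $\exp(\mathbb K\delta)$ above preserves $\widehat X$ and commutes with $Q$. It descends to a $\mathbb G_a$-action on $X$ normalized by $B$. Thus $\widetilde\Gamma$ induces a subgroup $\Gamma\subset\operatorname{GB}(X)$. This subgroup is generated by connected linear groups, so it lies in $\operatorname{Aut}'(X)$.

A closed set $C\subset X$ is $\Gamma$-stable exactly when the closure of $q^{-1}(C)$ is $\widetilde\Gamma$-stable. The lifts of elements of $\operatorname{Aut}'(X)$ normalize $\mathfrak L$. By Step 2, $\operatorname{Aut}'(X)$ therefore permutes the closed $\Gamma$-stable subsets of $X$.

Since $\Gamma$-orbits are locally closed, two points lie in the same orbit exactly when they belong to the same closed $\Gamma$-stable sets. So $\operatorname{Aut}'(X)$ permutes the $\Gamma$-orbits. By (†), the $\Gamma$-orbits are the connected components of the $\operatorname{Aut}'(X)$-orbits.

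As $\operatorname{Aut}'(X)$ is normal in $\operatorname{Aut}(X)$, the whole group $\operatorname{Aut}(X)$ permutes these components. By (†) again, they are the connected components of the $\operatorname{Aut}(X)$-orbits.

Finally, $\Gamma\subset\operatorname{GB}(X)\subset\operatorname{Aut}(X)$, and the $\operatorname{GB}(X)$-orbits are connected. So they coincide with the $\Gamma$-orbits. ∎

*Proof of Corollary 1.* Let $X$ be a non-degenerate homogeneous toric variety. By Theorem A, the torus and the root subgroups generate a transitive group. By [Ar, §3, Lemma 2 and Proposition 2], this is equivalent to transitivity of the group generated by the root subgroups alone. ∎

*Proof of Corollary 2.* Let $r(x)$ be the dimension of the image of $\operatorname{Vec}(X)$ in $T_xX$. Since $X$ is affine, the continuous derivations of $\widehat{\mathcal O}_{X,x}$ form the module $\operatorname{Vec}(X)\otimes_{\mathbb K[X]}\widehat{\mathcal O}_{X,x}$. So $r(x)$ depends only on the $\mathbb K$-algebra $\widehat{\mathcal O}_{X,x}$.

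Let $O$ be a $\operatorname{GB}(X)$-orbit. By Proposition 4, every highest weight vector of $\operatorname{Vec}(X)$ preserves the ideal of $\overline O$. Hence every vector field does, and $r\le\dim O$ on $O$. Equality holds on the dense $G$-orbit of $O$, and therefore on all of $O$.

The set in Corollary 2 is thus a union of $\operatorname{GB}(X)$-orbits of dimension $r(x)$. Now apply (†). ∎

## 6. Proof of Theorem B

**Necessity.** Let $\delta\in\operatorname{Vec}(X)$ be a $B$-eigenvector of weight $\mu$ and symbol $\rho$ that is not tangent to $E$. Choose $\lambda_0$ with $\langle v_E,\lambda_0\rangle=1$. Then $f_{\lambda_0}$ is a uniformizer at $E$, so $\delta(f_{\lambda_0})$ is a unit there. Hence $\mu\in\Lambda$, $\langle v_E,\mu\rangle=-1$ and $\rho\ne0$.

Let $F$ be any $B$-stable prime divisor with $\langle v_F,\mu\rangle<0$. If $\langle v_F,\lambda\rangle=0$, then $f_\lambda$ is regular at $F$ while $f_{\lambda+\mu}$ is not, so $\rho(\lambda)=0$. Thus $\rho$ is proportional to $v_F$. In particular $\rho\in\mathbb K^\times v_E$, and every such $v_F$ is a positive multiple of $v_E$.

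Such an $F$ cannot be a color. The first alternative in (S2) is excluded because $\mu$ is dominant. The second is excluded because $v_E$ is non-positive on $\Sigma$. So $F$ is $G$-stable, and $F=E$ by (S1). This proves (D1).

In particular, $f_\mu$ is regular on $\Omega$. Proposition 2(1) gives $v_E\in\mathfrak a_\mu$, which is (D2).

**Sufficiency.** Let $\mu$ be a Demazure root at $E$. Then $f_\mu$ is regular on $\Omega$ and $v_E\in\mathfrak a_\mu$. The map $Y_X\to X$ is an isomorphism over the generic point of every prime divisor of $X$. So we may regard $E$ as a component of $\partial Y$.

Take $\xi$ from Proposition 2(3) and put $\delta=f_\mu\xi$. This field is regular along every $B$-stable prime divisor of $X$:

- along the colors, because the poles of $\xi$ are bounded by $D_\mu$;
- along the $G$-stable divisors other than $E$, by (D1);
- along $E$, because $\xi$ vanishes there and $f_\mu$ has a simple pole.

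Thus $\delta\in\operatorname{Vec}(X)$. It is not tangent to $E$, since $\delta(f_{\lambda_0})=f_{\lambda_0+\mu}$ is a unit at $E$.

**Multiplicities.** Highest weight vectors of $\operatorname{Vec}(X)/\operatorname{Vec}(X,\partial X)$ lift to $B$-eigenvectors. By the above, their weights are exactly the Demazure roots.

A root $\mu$ determines its divisor $E$, and every lift of weight $\mu$ has symbol in $\mathbb Kv_E$. A $B$-eigenvector with symbol zero kills a uniformizer of every $G$-stable prime divisor, so it lies in $\operatorname{Vec}(X,\partial X)$. Hence each $V(\mu)$ occurs once.

**Integration.** A $B$-root subgroup moves $E$ exactly when its vector field is not tangent to $E$. It remains to integrate the field $\delta$ constructed above.

If $X$ is affine, $\delta$ is locally nilpotent by Lemma 3. If $X$ is complete, $\operatorname{Aut}^0(X)$ is an algebraic group with Lie algebra $\operatorname{Vec}(X)$, and it is linear because $X$ is rational. The element $\delta$ is a $T$-eigenvector of nonzero weight, so it is nilpotent. In both cases $\exp(\mathbb K\delta)$ is a $B$-root subgroup of weight $\mu$ moving $E$. ∎

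*Proof of Corollary 3.* By Theorem A, the open $\operatorname{Aut}(X)$-orbit is the open $\operatorname{GB}(X)$-orbit. The prime divisors in its complement are exactly the $G$-stable prime divisors preserved by all $B$-root subgroups. Now apply Theorem B. ∎

**Example.** Let $G=\mathrm{SO}_n\times\mathbb G_m$ act on $\mathbb A^n$, where $n\ge3$ and $\mathrm{SO}_n$ preserves
$$g=xy+z_1^2+\dots+z_{n-2}^2.$$
Choose $B$ so that $x$ is an eigenvector, and let $E=\{g=0\}$. The only spherical root is the weight of $x^2/g$.

The weight of $x^a/g$ satisfies (D1) for all $a\ge0$, but satisfies (D2) only for $a\ge1$. The corresponding fields are $x^{a-1}\partial/\partial y$. So (D2) cannot be omitted.

## 7. Homogeneous toric varieties

Let $X$ be a smooth non-degenerate toric variety. Let $a_1,\dots,a_m\in A=\operatorname{Cl}(X)$ be the classes of its invariant prime divisors; they form the Gale dual of the ray generators. Let $A_+$ be the monoid they generate, and put
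$$A_0=A_+\cap(-A_+),\qquad I_0=\{i:a_i\in A_0\}.$$
If a sum of elements of $A_+$ lies in $A_0$, then so does each summand.

A set $\tau\subset\{1,\dots,m\}$ is a *face* if it is the set of rays of a cone of the fan. A *primitive collection* is a minimal non-face.

**Theorem C.** *The variety $X$ is homogeneous if and only if the following two conditions hold.*

- **(a)** *For every face $\tau$, the $a_j$ with $j\notin\tau$ generate the monoid $A_+$.*
- **(b)** *Every primitive collection $I\not\subset I_0$ is disjoint from all other primitive collections, and $a_i-a_j\in A_0$ for all $i,j\in I$.*

*It is a homogeneous space of an algebraic group if and only if it satisfies (a) and the following condition.*

- **(c)** *The primitive collections are pairwise disjoint, and $a_i=a_j$ whenever $i$ and $j$ lie in the same one.*

The necessity of (a) is due to Arzhantsev [Ar].

*Proof.* By Cox's construction, $X=\widehat X/Q$. Here $Q=\operatorname{Spec}\mathbb K[A]$, and $\widehat X$ is the complement in $\mathbb A^m$ of the subspaces
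$$Z_I=\{x_i=0\text{ for all }i\in I\},\qquad I\text{ a primitive collection}.$$

We recall the description of root subgroups from [De] and [AS, §5 and Appendix]. They correspond to the derivations $x^c\partial/\partial x_i$, with $c\in\mathbb Z_{\ge0}^m$ and $c_i=0$, such that:

- $a_i=\sum_j c_ja_j$;
- every primitive collection containing $i$ meets $\operatorname{supp}c$.

Call such a pair $(i,c)$ a *root*. It moves the orbit closure of a face $\tau$ exactly when $i\in\tau$ and $\tau\cap\operatorname{supp}c=\emptyset$. In that case it joins the orbits of $\tau$ and $\tau\setminus\{i\}$, and we say that it *frees $i$ from $\tau$*.

By Theorem A, $X$ is homogeneous if and only if some index can be freed from every nonempty face.

**Homogeneity implies (a) and (b).** We first show, by induction on $|\tau|$, that every index of a face $\tau$ can be freed. Let $(i,c)$ free $i$ from $\tau$. For $j\in\tau\setminus\{i\}$, let $(j,c')$ free $j$ from $\tau\setminus\{i\}$, and put
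$$c''=c'+c'_i(c-e_i).$$
Then $a_j=\sum_l c''_la_l$, and $\operatorname{supp}c''$ misses $\tau$. A primitive collection containing $j$ meets $\operatorname{supp}c'$. If it does so only in $i$, then it meets $\operatorname{supp}c\subset\operatorname{supp}c''$. So $(j,c'')$ is a root freeing $j$ from $\tau$. This completes the induction and proves (a).

Let $I$ be primitive, and let $i\ne j$ lie in $I$. A root $(i,c)$ freeing $i$ from $I\setminus\{j\}$ must have $c_j>0$. Thus $a_i-a_j\in A_+$, and by symmetry $a_i-a_j\in A_0$.

It follows that $\operatorname{supp}c\subset\{j\}\cup I_0$. It also follows that every primitive collection is either contained in $I_0$ or disjoint from it.

Suppose that $I\not\subset I_0$. A primitive collection $I'$ containing $i$ misses $I_0$ and meets $\operatorname{supp}c$, so it contains $j$. Since $j$ was arbitrary, $I\subset I'$, and hence $I=I'$. This proves (b).

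**(a) and (b) imply homogeneity.** Let $\tau$ be a face and $i\in\tau$. By (a), the $a_l$ with $l\in I_0\setminus\tau$ generate $A_0$ as a monoid. In particular, they satisfy a relation $\sum_l n_la_l=0$ with all $n_l>0$.

Suppose that $i$ lies in a primitive collection $I\not\subset I_0$. Choose $j\in I\setminus\tau$, and write $a_i$ as $a_j$ plus a non-negative combination of these $a_l$. Since $I$ is the only primitive collection containing $i$, this gives a root freeing $i$.

Otherwise, every primitive collection containing $i$ meets $I_0\setminus\tau$. Express $a_i$ using (a), and add the relation $\sum_l n_la_l=0$. This again gives a root freeing $i$.

**(a) and (c) give a homogeneous space.** Here
$$\widehat X=\prod_I(\mathbb A^I\setminus\{0\})\times\mathbb A^J,$$
where $J$ is the set of indices lying in no primitive collection. Let $a_I$ be the common class of the indices in $I$. Applying (a) to the face $J$, write $a_l=\sum_Ik_{l,I}a_I$ with $k_{l,I}\ge0$ for each $l\in J$.

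Let $V_l$ be the space of polynomials of multidegree $(k_{l,I})_I$ in the blocks of variables $x_I$. The algebraic group
$$\Big(\prod_I\mathrm{SL}_{|I|}\Big)\ltimes\bigoplus_{l\in J}V_l$$
acts linearly on the blocks and by translations $x_l\mapsto x_l+h_l$ with $h_l\in V_l$. This action is transitive on $\widehat X$ and commutes with $Q$, so it descends to a transitive action on $X$.

**A homogeneous space satisfies (c).** By the Lefschetz principle, assume $\mathbb K=\mathbb C$. Let a connected algebraic group $H$ act faithfully and transitively on $X$. It is linear because $X$ is rational.

After passing to a finite cover, the action lifts to $\widehat X$ and commutes with $Q$ [ADHL, Theorem 4.2.3.2]. It extends to $\mathbb A^m=\operatorname{Spec}\mathcal O(\widehat X)$. Replacing $H$ by $H\times Q^0$, we may assume that it is transitive on $\widehat X$. Being connected, it preserves each $Z_I$.

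Fix a primitive collection $I$, of size $p\ge2$. For $y\notin Z_I$, consider
$$\phi_y\colon H\to\mathbb C^I\setminus\{0\},\qquad h\mapsto x_I(hy).$$
All these maps are homotopic, since $\mathbb A^m\setminus Z_I$ is connected.

They are not null-homotopic. To see this, take $y\in\widehat X$. The orbit map has finite cokernel on $\pi_{2p-1}$, because $\pi_{2p-2}$ of the stabilizer, a Lie group, is finite. The projection $\widehat X\to\mathbb C^I\setminus\{0\}$ has a section, obtained by setting the other coordinates equal to $1$. Thus $\phi_y$ has nonzero image in $\pi_{2p-1}(\mathbb C^I\setminus\{0\})=\mathbb Z$.

On the other hand, any map to $\mathbb C^I\setminus\{0\}$ with one coordinate identically zero is null-homotopic. We use this twice.

First, suppose that a primitive collection $I'\ne I$ meets $I$. Choose $i\in I\setminus I'$. Then $e_i\in Z_{I'}\setminus Z_I$, so the coordinates of $\phi_{e_i}$ indexed by $I\cap I'$ vanish. This is a contradiction.

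Second, suppose that $a_i\ne a_j$ with $i,j\in I$. Since $H\cdot0\subset Z_I$, the homotopy $t^{-1}\phi_{te_i}$ extends to $t=0$, where it equals
$$h\longmapsto x_I(dh_0(e_i)).$$
This vector is nonzero, because $dh_0$ induces an isomorphism of normal spaces to $Z_I$. The polynomial $x_j\circ h$ is homogeneous of degree $a_j$, so it has no term linear in $x_i$. The $j$-th coordinate of the limit map therefore vanishes, which is again a contradiction. ∎

## 8. Kuznetsov's problem

Problem 1 of [AS] asks for a classification of the smooth complete toric varieties that are homogeneous in codimension one. We give a normal form for them. It shows that the problem contains the classification of all smooth complete toric varieties. The operation used is the simplicial wedge construction; see [BBCG].

A *datum* consists of a lattice $A$, elements $b_1,\dots,b_k\in A$, and a simplicial complex $\mathcal K$ on $\{1,\dots,k\}$, in which singletons need not be faces. We require:

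1. For every $\tau\in\mathcal K$, the $b_j$ with $j\notin\tau$ generate the group $A$.
2. For every $w\in\mathbb Q^k$, there is exactly one $\ell\in\operatorname{Hom}(A,\mathbb Q)$ such that $(w_j-\ell(b_j))_j$ is non-negative with support in $\mathcal K$.

Project the coordinate cones indexed by $\mathcal K$ to $N=\mathbb Z^k/\operatorname{Hom}(A,\mathbb Z)$. The first condition says that the generators of each cone map to part of a basis. The second says that the relative interiors of the images partition $N_{\mathbb Q}$. So smooth complete fans are the same as data in which all singletons are faces.

Given integers $n_j\ge1$, *inflate* by replacing $b_j$ with a block of $n_j$ copies. Declare a set to be a face if the blocks it contains entirely form a face of $\mathcal K$.

Each of the two conditions holds after inflation exactly when it holds before. This is clear for the first. For the second, replace $w$ by its minimum on each block.

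**Proposition 5.** *The smooth complete toric varieties that are homogeneous in codimension one are exactly the inflations of data with pairwise distinct $b_j$, where $n_j\ge2$ whenever $\{j\}\notin\mathcal K$ or $b_j$ is not in the monoid generated by the other $b_i$. The fan determines the datum and the multiplicities.*

*Proof.* Given a smooth complete fan, group its rays into blocks according to their classes $a_i$. On a complete fan, every relation $a_i=a_j$ with $i\ne j$ defines a root. So a primitive collection containing $i$ also contains $j$, and primitive collections are unions of blocks. The fan is therefore an inflation of a unique datum with distinct $b_j$.

Conversely, all singletons of an inflation are faces exactly when $n_j\ge2$ for every $\{j\}\notin\mathcal K$.

By [AS], or by Corollary 3, homogeneity in codimension one means that each $a_i$ lies in the monoid generated by the others. This is the remaining condition on the $n_j$. ∎

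In particular, take any smooth complete toric variety and put all $n_j=2$. The result is homogeneous in codimension one. It contains the original variety as an invariant subvariety, cut out by one coordinate from each block. Non-projective examples therefore exist, in contrast with the threefolds classified in [AS].
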